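\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\defi}{def}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A universal Gidas-Ni-Nirenberg inequality]{A universal Gidas-Ni-Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Gidas, Ni \& Nirenberg, positive solutions of $-\Delta u=f(u)$ in a ball with zero boundary values are radially decreasing. We show that, for non-negative right-hand sides, this follows from an inequality whose constant does not depend on the equation. In every dimension, the $L^1$ asymmetry of a superharmonic function $u$ vanishing on the sphere is at most a dimensional constant times $\|\Delta u+f(u)\|_{L^\infty}$, whatever the bounded Borel function $f$. We determine the exact range of Lebesgue norms for which the inequality holds. We also obtain versions with optimal rates for the $p$-Laplacian, $p\ge2$, and for domains close to a ball.
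\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $B_1$ be the unit ball of $\R^n$, with $n\ge2$. The starting point of this paper is the following classical result, proved by the method of moving planes.

\begin{theorem}[\cite{GNN79}]\label{thmGNN}
If $f$ is locally Lipschitz and $u\in C^2(\overline{B_1})$ is a positive solution of $-\Delta u=f(u)$ in $B_1$ with $u=0$ on $\partial B_1$, then $u$ is a decreasing function of $|x|$.
\end{theorem}

Much work has gone into weakening the regularity of $f$. Brock~\cite{B00} used continuous Steiner symmetrization for this purpose, and Dolbeault, Felmer \& Monneau~\cite{DFM05} a local form of the moving planes. For $n=2$, Lions~\cite{L81} treated positive, locally bounded $f$ by combining the isoperimetric inequality with Pohozaev's identity. His argument was extended by Kesavan \& Pacella~\cite{KP94} and by Serra~\cite{S13}. For the Laplacian in dimension $n\ge3$, it requires that $\phi\le f\le\frac{2n}{n-2}\phi$ for some non-increasing $\phi\ge0$.

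The stability of Theorem~\ref{thmGNN} was first studied by Rosset~\cite{R94}, who perturbed the domain. Ciraolo, Cozzi, Perugini \& Pollastro~\cite{CCPP24} perturbed the equation, considering
\begin{equation}\label{kprob}
-\Delta u=\kappa f(u)\ \mbox{ in }B_1,\qquad u>0\ \mbox{ in }B_1,\qquad u=0\ \mbox{ on }\partial B_1,
\end{equation}
with $f\ge0$ locally Lipschitz and $0\le\kappa\in C^1(\overline{B_1})$. Write $\nabla^T$ for the angular gradient and $\partial_r^+$ for the positive part of the radial derivative, and let
$$
\defi(\kappa):=\|\nabla^T\kappa\|_{L^\infty(B_1)}+\|\partial_r^+\kappa\|_{L^\infty(B_1)}.
$$
They proved that $\partial_r^+u$ and the oscillation of $u$ on spheres centered at the origin are at most $C\defi(\kappa)^\alpha$. Both $C$ and the unspecified exponent $\alpha$ depend on the Lipschitz norm of $f$ and on upper and lower bounds for $\max u$. They asked for the best value of $\alpha$, and they removed the dependence on $u$ under growth conditions on $f$.

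Related estimates were later obtained in the whole space~\cite{CCG25} and for nonlocal operators~\cite{SX26,BP26}. The argument of Lions and Serra was made quantitative by Dipierro, Gon\c{c}alves da Silva, Poggesi \& Valdinoci~\cite{DGPV24} and by Ciraolo \& Li~\cite{CL24}. To our knowledge, all the available estimates need regularity or structural assumptions on $f$, and their constants depend on these assumptions.

We show that no such assumption is needed, and that a single linear estimate covers all nonlinearities and all solutions. We measure the asymmetry of $u$ by
$$
\cA u(x):=|x|\,\big(|\nabla^Tu(x)|+\partial_r^+u(x)\big)
$$
and by the distance from its Schwarz symmetrization $u^*$. Let $\cF$ be the class of bounded Borel functions $f:[0,1]\times[0,+\infty)\to\R$ that are continuous and non-increasing in the first variable. Nothing more is required of the dependence on the second variable.

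\begin{theorem}\label{mainthm}
Let $1\le q<\frac n{n-1}$ and $n<m\le\infty$. There is a constant $C$, depending only on $n$, $q$, and $m$, such that
\begin{equation}\label{mainineq}
\|u-u^*\|_{L^q(B_1)}+\|\cA u\|_{L^q(B_1)}\le C\,\big\|\Delta u+f(|\cdot|,u)\big\|_{L^m(B_1)}
\end{equation}
for every $f\in\cF$ and every $u\in H^1_0(B_1)$ with $0\le-\Delta u\in L^\infty(B_1)$.
\end{theorem}

The boundedness of $f$ and $\Delta u$ is a purely qualitative requirement, and only the values of $f$ on the range of $u$ matter. When the right-hand side vanishes, we obtain radial symmetry in every dimension without Serra's condition.

To apply the theorem to~\eqref{kprob}, let $k(r):=\min_{|x|\le r}\kappa(x)$. Then $0\le\kappa-k(|\cdot|)\le\pi\defi(\kappa)$, and the choice of $k(r)f(t)$ as nonlinearity gives
$$
\|u-u^*\|_{L^q(B_1)}+\|\cA u\|_{L^q(B_1)}\le C(n,q,m)\,\|f(u)\|_{L^m(B_1)}\defi(\kappa)
$$
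for every locally bounded Borel $f\ge0$ and every bounded solution $u$.

Theorem~\ref{mainthm} is optimal in several respects. Multiplying $u$ by a constant shows that no other power of the right-hand side is possible. The inequality fails for $q=\frac n{n-1}$, for $m=n$, and for positive functions that are not superharmonic: see Section~\ref{exsec}.

Pointwise estimates, on the other hand, must depend on $f$. Inequality~\eqref{mainineq} identifies their critical exponent along the whole H\"older scale, down to discontinuous nonlinearities ($\beta=0$ below).

\begin{corollary}\label{maincor}
Let $u$ and $f$ be as in Theorem~\ref{mainthm} and set $\delta:=\|\Delta u+f(|\cdot|,u)\|_{L^\infty(B_1)}$. Assume that, for some $L>0$ and $\beta\in[0,1]$,
$$
\delta\le L,\qquad |f|\le L,\qquad |f(r,s)-f(r,t)|\le L|s-t|^\beta\quad\mbox{for all } r \mbox{ and } s\ne t .
$$
Let $0<\alpha<\alpha_\beta:=\frac{2}{2+(n-1)(1-\beta)}$ if $\beta<1$, and $\alpha=1$ if $\beta=1$. Then
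$$
|u(x)-u(y)|\le C\,\delta^\alpha\quad\mbox{whenever }|x|=|y|<1,
$$
where $C$ depends only on $n$, $L$, $\beta$, and $\alpha$.
\end{corollary}

No exponent larger than $\alpha_\beta$ is possible (Example~\ref{ex1}). We do not know whether $\alpha_\beta$ itself is admissible when $\beta<1$. The case $\beta=1$ shows that the oscillation estimate of~\cite{CCPP24} holds with $\alpha=1$. For $\partial_r^+u$ we obtain the linear rate only in the integral form~\eqref{mainineq}.

The proof uses neither reflections nor linearization. On each superlevel set $\{u>t\}$ we solve the torsion problem $-\Delta\tau=n$ and consider the field $Z=x+\nabla\tau$. It is divergence free, and if the set is a ball it is constant and equal to the center. Since $Z$ has no flux through $\{u=t\}$, testing the equation with $Z\cdot\nabla u$ eliminates $f(u)$. What remains is the integral of the Laplacian of a function that turns out to be subharmonic. This bounds a non-negative quantity $\cD$ by the integral of the error in the equation against $|Z||\nabla u|$. A second computation, where the superharmonicity of $u$ enters, bounds $|Z||\nabla u|$ in $L^q$ by $\cD^{1/2}$. Together, the two estimates give~\eqref{mainineq}. Both rest on the divergence theorem alone, so that the geometry of the level sets never affects the constants.

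Several ingredients come from earlier work. Testing the equation with a deformation that preserves the volume of the superlevel sets is the idea behind Brock's method~\cite{B00}. The field $x+\nabla\tau$ was used by G\'omez-Serrano, Park, Shi \& Yao~\cite{GPSY21} to prove the symmetry of steady planar flows. The function $|\nabla\tau|^2+2\tau$ is due to Weinberger~\cite{W71}, and the harmonic field $Z$ is central in the stability theory for Serrin's torsion problem~\cite{F18,MP20}. For monotonicity formulas along the level sets of harmonic functions, see~\cite{AM20}.

The same proof applies to the $p$-Laplacian $\Delta_pu=\dive(|\nabla u|^{p-2}\nabla u)$ in the degenerate range. The exponent below is again the only one allowed by homogeneity.

\begin{theorem}\label{pthm}
Let $p\ge2$, $1\le q<\frac n{n-1}$, and $n<m\le\infty$. There is a constant $C$, depending only on $n$, $p$, $q$, and $m$, such that
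$$
\|u-u^*\|_{L^q(B_1)}+\|\cA u\|_{L^q(B_1)}\le C\,\big\|\Delta_pu+f(|\cdot|,u)\big\|_{L^m(B_1)}^{\frac1{p-1}}
$$
for every $f\in\cF$ and every $u\in W^{1,p}_0(B_1)$ with $0\le-\Delta_pu\in L^\infty(B_1)$.
\end{theorem}

Our last result concerns perturbations of the domain. Functions are extended by zero.

\begin{theorem}\label{domthm}
Let $\Omega\subset\R^n$ be a smooth domain with $|\Omega|=|B_1|$ and diameter at most $d$, satisfying the exterior sphere condition with radius $r_0$. Let $1\le q<\frac n{n-1}$. After a translation of $\Omega$, the following holds. If $f\ge0$ is a bounded Borel function and $0\le u\in H^1_0(\Omega)$ solves $-\Delta u=f(u)$ in $\Omega$, then
$$
\|u-u^*\|_{L^q(\R^n)}+\|\cA u\|_{L^q(\R^n)}\le C\,\|f(u)\|_{L^\infty(\Omega)}\Big(\cH^{n-1}(\partial\Omega)-\cH^{n-1}(\partial B_1)\Big)^{\frac12},
$$
where $C$ depends only on $n$, $q$, $d$, and $r_0$.
\end{theorem}

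The exponent $\frac12$ is optimal, as one sees by taking $f\equiv1$ in ellipsoids. The estimates of~\cite{DGPV24,CL24} hold for all $p>1$ and under other geometric hypotheses. However, they do not identify the optimal exponent, and they require a positive lower bound on $f$ and, when $p<n$, a condition of Serra's type.

\medskip

Section~\ref{prelsec} introduces the torsion functions of the superlevel sets and an approximation scheme. Theorems~\ref{mainthm} and~\ref{pthm} are proved together in Section~\ref{mainsec}. Sections~\ref{corsec} and~\ref{domsec} contain the proofs of Corollary~\ref{maincor} and Theorem~\ref{domthm}, and Section~\ref{exsec} the examples on optimality.

\section{Preliminary results}\label{prelsec}

\noindent
Integrals over open sets are taken with respect to the Lebesgue measure, and integrals over hypersurfaces with respect to $\cH^{n-1}$. Matrices carry the Frobenius norm and the corresponding product ``$:$''. We first observe that it suffices to estimate $\cA u$.

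\begin{lemma}\label{starlem}
If $u\ge0$ is Lipschitz in $\overline{B_1}$ and vanishes on $\partial B_1$, then $\|u-u^*\|_{L^q(B_1)}\le C(n,q)\|\cA u\|_{L^q(B_1)}$ for $1\le q<\infty$.
\end{lemma}

\begin{proof}
Let $\bar u(r)$ be the mean of $u$ on $\partial B_r$ and $\psi(r):=\int_r^1(\bar u')_+$, both regarded as radial functions on $B_1$. The Poincar\'e inequality on spheres gives $\|u-\bar u\|_{L^q}\le C\|\cA u\|_{L^q}$. Hardy's inequality gives $\|\psi\|_{L^q}\le\frac qn\|r\psi'\|_{L^q}\le\frac qn\|\cA u\|_{L^q}$. The function $v:=\bar u+\psi$ is non-negative and non-increasing, so $v=v^*$. Since symmetrization is a contraction in $L^q$, we get $\|u-u^*\|_{L^q}\le2\|u-v\|_{L^q}$, and the claim follows.
\end{proof}

In this section and the next, $\Omega\subseteq B_1$ is a smooth domain and $p\ge2$. Given $\varepsilon\in(0,1]$, we set
$$
a(s):=(\varepsilon+s^2)^{\frac{p-2}2}s,\quad G(s):=\int_0^sa,\quad b(s):=sa(s)-G(s),\quad \gamma(s):=\frac{a(s)}{sa'(s)}.
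$$
For the Laplacian, $a(s)=s$, $G(s)=b(s)=s^2/2$, and $\gamma=1$. In general $\gamma(s)=\frac{\varepsilon+s^2}{\varepsilon+(p-1)s^2}$, and
\begin{equation}\label{aprop}
a(s)\ge s^{p-1},\qquad b'(s)=sa'(s),\qquad 0<\gamma\le1,\qquad s|\gamma'(s)|\le1.
\end{equation}
We call $u\in C^\infty(\overline\Omega)$ \emph{admissible} if it vanishes on $\partial\Omega$, has finitely many critical points, and satisfies
$$
\mu:=-\dive\big((\varepsilon+|\nabla u|^2)^{\frac{p-2}2}\nabla u\big)>0\quad\mbox{in }\overline\Omega.
$$
Then $u>0$ in $\Omega$ and $\nabla u\ne0$ on $\partial\Omega$, by the maximum principle and Hopf's lemma.

\begin{lemma}\label{approxlem}
Let $u\in W^{1,p}_0(\Omega)$ satisfy $0\le-\Delta_pu\in L^\infty(\Omega)$, let $f\in\cF$, and set $e:=-\Delta_pu-f(|\cdot|,u)$. There exist functions $f_j\in\cF$ and admissible functions $u_j$, with parameters $\varepsilon_j$ and right-hand sides $\mu_j\le\|\Delta_pu\|_{L^\infty}+1$, with the following properties. We have $u_j\to u$ in $C^1(\overline\Omega)$, and the errors
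$$
e_j:=\mu_j-f_j(|\cdot|,u_j)
$$
are uniformly bounded and converge to $e$ in measure on $\{\nabla u\ne0\}$. If $f$ does not depend on its first variable, neither do the $f_j$.
\end{lemma}

\begin{proof}
Take $g_j\in C^\infty(\overline\Omega)$ with $0<g_j\le\|\Delta_pu\|_{L^\infty}+\frac12$ in $\overline\Omega$ and $g_j\to-\Delta_pu$ a.e. Let $v_j\in W_0^{1,p}(\Omega)$ solve the regularized equation with parameter $\varepsilon_j=1/j$ and right-hand side $g_j$. Comparison with a radial solution in $B_1$ bounds $v_j$ uniformly. By~\cite[Theorem~1]{Li88}, the $v_j$ are then bounded in $C^{1,\vartheta}(\overline\Omega)$ for some $\vartheta>0$. Hence they converge in $C^1(\overline\Omega)$ to $u$, the unique solution of the limit problem. Each $v_j$ is smooth up to the boundary by Schauder theory, and its critical set is a compact subset of $\Omega$ by Hopf's lemma.

Let $\zeta\in C^\infty_c(\Omega)$ equal $1$ near this set and put $u_j:=v_j-\zeta(x)\,\xi\cdot x$. Here $\xi$ is a regular value of $\nabla v_j$, which by Sard's theorem can be taken as small as we wish. For $\xi$ small enough, the critical points of $u_j$ lie in the interior of $\{\zeta=1\}$ and are non-degenerate, $u_j$ is admissible, and $\|u_j-v_j\|_{C^1}+\|\mu_j-g_j\|_{L^\infty}\le\frac1{2j}$.

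Next, let $f_k(r,t):=k\int_t^{t+1/k}f(r,s)\,ds$. These functions are continuous, uniformly bounded, and belong to $\cF$. For $t$ outside a null set $\mathcal N$, we have $f_k(r,t)\to f(r,t)$ for all rational $r$. By monotonicity and the continuity of $f(\cdot,t)$, this then holds for all $r\in[0,1]$. The coarea formula shows that $\nabla u=0$ a.e.\ on $u^{-1}(\mathcal N)$, so $f_k(|\cdot|,u)\to f(|\cdot|,u)$ a.e.\ on $\{\nabla u\ne0\}$. For fixed $k$, $f_k(|\cdot|,u_j)\to f_k(|\cdot|,u)$ uniformly. A diagonal sequence has the required properties.
\end{proof}

Let now $u$ be admissible and $M:=\max u$. For a regular value $t\in[0,M)$ we write
$$
\Omega_t:=\{u>t\},\qquad\Gamma_t:=\partial\Omega_t,\qquad\nu:=-\nabla u/|\nabla u|.
$$
The set $\Omega_t$ is smooth, possibly disconnected, and has outer normal $\nu$. Let $\tau(\cdot,t)$ solve
$$
-\Delta\tau=n\ \mbox{ in }\Omega_t,\qquad\tau=0\ \mbox{ on }\Gamma_t.
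$$
By comparison, $\tau$ is non-increasing in $t$ and $0\le2\tau\le1-|x|^2$. On an interval of regular values, $\tau$ is smooth in $(x,t)$ up to the boundary, as one sees by pulling the problem back to a fixed domain.

For a function $F$ of $(x,t)$, the symbols $\nabla$, $D$, $\dive$, $\Delta$, and $\partial_\nu$ refer to $x$, with $t$ fixed. We also write
$$
\widetilde F(x):=F(x,u(x)).
$$
This function is defined outside the critical level sets, which are negligible.

Let $h:=-\partial_t\tau$, which is harmonic in $\Omega_t$. Differentiating $\tau(x,u(x))=0$ gives $\nabla\tau=h\nabla u$ on $\Gamma_t$. Thus $h>0$ on $\Gamma_t$ by Hopf's lemma, and hence in $\overline{\Omega_t}$. We define
\begin{gather*}
Z:=x+\nabla\tau,\qquad S:=DZ=I_n+D^2\tau,\qquad Q:=\sqrt{|\nabla\tau|^2+2\tau},\\
N:=-\frac{\nabla\tau}Q,\qquad w:=\frac Qh,\qquad E:=\sqrt{|S|^2+Q^2|\nabla\log w|^2}.
\end{gather*}
The functions $Q$ and $w$ are smooth and positive in $\overline{\Omega_t}$. If $\Omega_t$ is a ball, $Z$ is its center and $Q$ its radius. In general, $N$ and $w$ extend $\nu$ and $|\nabla u|$ from $\Gamma_t$ to its interior:
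\begin{equation}\label{bdry}
N=\nu,\qquad w=|\nabla u|,\qquad x=Z+Q\nu\qquad\mbox{on }\Gamma_t.
\end{equation}
On $\Gamma_t$ we therefore have $|x||\nabla^Tu|=w|x\wedge\nu|\le w|Z|$ and $x\cdot\nabla u=-w(Z\cdot\nu+Q)\le w|Z|$, so that
\begin{equation}\label{AleZ}
\cA u\le2|\widetilde Z||\nabla u|.
\end{equation}

The field $Z$ is harmonic and divergence free. The matrix $S$ is symmetric and trace free, and its rows are divergence free. From $|N|\le1$ and $2\tau\le1-|x|^2$ we get
\begin{equation}\label{ZQ}
|Z|\le1+Q,\qquad Q\le1+|Z|.
\end{equation}
Differentiating the definition of $Q$ and the identity $QN=x-Z$, we find
\begin{equation}\label{ident}
\nabla Q=-SN,\qquad Q\,DN=I_n-S+N\otimes SN,\qquad Q\Delta Q=|S|^2-|SN|^2\ge\frac{|S|^2}n.
\end{equation}
The last inequality holds because the square of any eigenvalue of a trace-free symmetric matrix $S$ is at most $\frac{n-1}n|S|^2$. In particular,
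\begin{equation}\label{derbounds}
|DZ|\le E,\quad|\nabla Q|\le E,\quad|\nabla w|\le\frac{wE}Q,\quad|\nabla h|\le\frac{2E}w,\quad|Q\,DN-I_n|\le2E.
\end{equation}

\begin{lemma}\label{fluxlem}
We have $\int_\Omega(\widetilde Q^2+|\widetilde Z|^2)\le C(n)$. Moreover, if $\phi$ is continuous and non-increasing on $[0,1]$, then $\int_{\Gamma_t}\phi(|x|)\,Z\cdot\nu\le0$, with equality if $\phi$ is constant.
\end{lemma}

\begin{proof}
By the coarea formula, Green's identity, and the monotonicity of $\tau$ in $t$,
$$
\int_\Omega\widetilde Q^2=\int_0^M\!\!\int_{\Gamma_t}Qh\,dt=n\int_0^M\!\!\int_{\Omega_t}h\,dt\le n\int_\Omega\tau(\cdot,0)\le\frac n2|B_1|.
$$
The bound on $\widetilde Z$ follows from~\eqref{ZQ}.

For the second claim, by uniform approximation we may assume that $\phi(r)=\psi(r^2/2)$ with $\psi$ smooth and non-increasing. The function $v:=\tau+|x|^2/2$ is harmonic in $\Omega_t$, equals $|x|^2/2$ on $\Gamma_t$, and has gradient $Z$. Hence
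\[
\int_{\Gamma_t}\phi(|x|)\,Z\cdot\nu=\int_{\Gamma_t}\psi(v)\,\partial_\nu v=\int_{\Omega_t}\psi'(v)|\nabla v|^2\le0.\qedhere
\]
\end{proof}

The next lemma allows us to integrate across critical values.

\begin{lemma}\label{contlem}
The functions $\widetilde Q$ and $\widetilde Z$ extend continuously to $\overline\Omega\cap\{\nabla u\ne0\}$. If $F$ is continuous on this set and $|F|\le C(1+\widetilde Q)|\nabla u|^2$, then $t\mapsto\int_{\Gamma_t}F$ extends to a continuous function on $[0,M]$ that vanishes at $M$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $u$. Let $t_0<M$ be a critical value. The monotone limits $\tau^\pm$ of $\tau(\cdot,t)$ as $t\to t_0^\pm$ are bounded solutions of $-\Delta\tau^\pm=n$ in $\{u>t_0\}$. Near a non-critical point $x_0$ of $\{u=t_0\}$, the hypersurfaces $\Gamma_t$ are uniformly smooth. Local Schauder estimates therefore bound $\tau(\cdot,t)$ in $C^2(\overline{\Omega_t}\cap B_r(x_0))$ for some $r>0$, uniformly for $t$ close to $t_0$.

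It follows that the bounded harmonic function $\tau^+-\tau^-$ vanishes continuously on $\partial\{u>t_0\}$, except at finitely many points. Points are polar for $n\ge2$, so $\tau^+=\tau^-$. The same $C^2$ bound then shows that $\widetilde Q(x)\to|\nabla\tau^+(x_0)|$ as $x\to x_0$. Since $\widetilde Z=x-\widetilde Q\nu$, the first claim is proved.

We have $\int_{\Gamma_t}Q=n|\Omega_t|$ and $\int_{\Gamma_t}|\nabla u|=-\int_{\Omega_t}\Delta u\le C|\Omega_t|$. Thus the integral of $|F|$ over $\Gamma_t\cap\{|\nabla u|\le\eta\}$ is at most $C\eta|\Omega_t|$, for every $\eta>0$. Cutting $F$ off near the critical points, we see that $\int_{\Gamma_t}F$ is a uniform limit of continuous functions of $t$. The choice $\eta=\max|\nabla u|$ shows that it tends to $0$ as $t\to M$.
\end{proof}

\section{Proof of Theorems~\ref{mainthm} and~\ref{pthm}}\label{mainsec}

\noindent
Theorem~\ref{mainthm} is the case $p=2$ of Theorem~\ref{pthm}. In Steps~1--4, $u$ is an admissible function on a smooth domain $\Omega\subseteq B_1$, and $1\le q<\frac n{n-1}$. The letters $c$ and $C$ denote positive constants depending only on $n$, $p$, and $q$. The functions $a$, $a'$, $b$, $G$, and $\gamma$ are evaluated at $w$. We set $\sigma:=S\nu\cdot\nu$ on $\Gamma_t$, and
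$$
\cD_t:=\int_{\Omega_t}\frac{w^{p-1}}Q\,E^2,\qquad\cD:=\int_0^M\cD_t\,dt.
$$

\subsection*{Step 1: A monotonicity formula}

Let $J(t):=-\int_{\Gamma_t}b\,Z\cdot\nu$. We claim that $\cD$ is finite and
\begin{equation}\label{upper}
\frac{\cD}n\le J(0)+\int_0^M\!\!\int_{\Gamma_t}\mu\,Z\cdot\nu\,dt.
\end{equation}

Away from the critical points, consider the stress tensor
$$
T:=|\nabla u|\,a(|\nabla u|)\,\nu\otimes\nu-G(|\nabla u|)\,I_n.
$$
It satisfies $\dive T=-\mu\nabla u$ and $T\nu=b(|\nabla u|)\nu$. Since $\partial_tZ=-\nabla h$, we have
\begin{equation}\label{DZtilde}
D\widetilde Z=S+w\,\nabla h\otimes\nu\quad\mbox{on }\Gamma_t.
\end{equation}
As $S$ is trace free, it follows that $\dive(T\widetilde Z)=w\,(\mu Z\cdot\nu+a\sigma+b\,\partial_\nu h)$ on $\Gamma_t$. The divergence theorem between two nearby level sets and the coarea formula give
$$
J'(t)=\int_{\Gamma_t}\big(\mu\,Z\cdot\nu+a\sigma+b\,\partial_\nu h\big)
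$$
at every regular value.

The key observation is that the last two terms form a normal derivative. Since $h\nabla w=\nabla Q-w\nabla h$, in $\Omega_t$ we have
$$
\nabla\big(hG(w)\big)=a\nabla Q-b\nabla h,
$$
while $\partial_\nu Q=-\sigma$ on $\Gamma_t$ by~\eqref{ident}. Hence
\begin{equation}\label{mono}
J'(t)=\int_{\Gamma_t}\mu\,Z\cdot\nu-\int_{\Omega_t}\Delta\big(hG(w)\big).
\end{equation}
Using $\Delta h=0$, \eqref{aprop}, and~\eqref{ident}, we compute
$$
\Delta\big(hG(w)\big)=a\,\Delta Q+a'h|\nabla w|^2\ge\frac aQ\left(\frac{|S|^2}n+Q^2|\nabla\log w|^2\right)\ge\frac{w^{p-1}}{nQ}\,E^2.
$$
The first term on the right of~\eqref{mono} is integrable in $t$, by Lemma~\ref{fluxlem}. By Lemma~\ref{contlem}, $J$ is continuous on $[0,M]$ and $J(M)=0$. Integrating~\eqref{mono} between consecutive critical values and summing, we obtain~\eqref{upper}.

\subsection*{Step 2: A second differentiation formula}

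The goal of Steps~2--4 is the estimate
\begin{equation}\label{lower}
\int_\Omega|\widetilde Z|^q|\nabla u|^q\le C\left(\cD^{\frac qp}+\int_{\partial\Omega}Q\,|Z|^q|\nabla u|^q\right).
\end{equation}

Let $\Psi=\Psi(Z,w)$ be a smooth function on $\R^n\times(0,+\infty)$ and set $I(t):=\int_{\Gamma_t}Q\,\Psi(Z,w)$. Write $\dot F:=\nu\cdot\nabla\widetilde F$ and let $H:=\dive\nu$ be the sum of the principal curvatures of $\Gamma_t$. Then
$$
-I'(t)=\int_{\Gamma_t}\frac1w\Big(HQ\Psi+\dot Q\,\Psi+Q\,\Psi_Z\cdot\dot Z+Q\,\Psi_w\,\dot w\Big).
$$
On $\Gamma_t$ we have
$$
HQ=n-1+\sigma,\qquad\dot Z=S\nu+w\nabla h,\qquad\dot Q=1-\sigma-w\,\partial_\nu h,\qquad\dot w=\frac{\mu-aH}{a'}.
$$
The first identity is the tangential trace of the formula for $DN$ in~\eqref{ident}, and the second comes from~\eqref{DZtilde}. The third follows from the second and $\widetilde Q=|x-\widetilde Z|$. The fourth is the equation $\mu=\dive(a(|\nabla u|)\nu)$. Substituting, we find
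\begin{equation}\label{Iprime}
-I'(t)=\int_{\Gamma_t}\frac1w\left(n\Psi-(n-1)\gamma\,w\Psi_w+\frac{Q\,\Psi_w\,\mu}{a'}\right)+R(t),
\end{equation}
where
$$
R(t):=\int_{\Gamma_t}\big(X\cdot\nabla h+SY\cdot\nu\big),\qquad X:=Q\Psi_Z-\Psi N,\qquad Y:=\frac{Q\Psi_Z-\gamma\,w\Psi_wN}w.
$$

The quantity $\cD_t$ does not control the traces of $S$ and $\nabla h$ on $\Gamma_t$. However, $R$ can be written as an integral over $\Omega_t$ in which they are not differentiated. First, $\dive(SY)=S:DY$. Second, the field
$$
V:=(X\cdot\nabla h)N+(X\cdot N)\nabla h-(N\cdot\nabla h)X
$$
satisfies $V\cdot\nu=X\cdot\nabla h$ on $\Gamma_t$, and the terms of $\dive V$ containing second derivatives of $h$ add up to $(X\cdot N)\Delta h=0$. By the divergence theorem and~\eqref{derbounds},
\begin{equation}\label{Rbound}
|R(t)|\le C\int_{\Omega_t}\Big(|DX|+|X||DN|+w|DY|\Big)\frac Ew.
\end{equation}

\subsection*{Step 3: Using the sign of $\mu$}

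Fix $\lambda>0$ and set
$$
\rho:=1+|Z|^2,\qquad s:=\frac{|Z|\,w}{\lambda\rho},\qquad\Theta:=\rho\,s^q.
$$
Let $\theta$ be a smooth non-decreasing function with $\theta=0$ on $[0,1]$, $\theta(s)=s^q$ for $s\ge2$, and $\theta(s)\le s^q$ for all $s\ge0$. We choose
$$
\Psi(Z,w):=\rho\,\theta(s).
$$
This function is smooth, since it vanishes near $\{Z=0\}$.

As $\Psi_w\ge0$ and $\mu>0$, the term containing $\mu$ in~\eqref{Iprime} is non-negative. As $\gamma\le1$ and $n-(n-1)q>0$, we also have
$$
n\Psi-(n-1)\gamma\,w\Psi_w\ge\rho\big(n\theta(s)-(n-1)s\theta'(s)\big)\ge c\,\Theta-C\rho.
$$
Therefore
\begin{equation}\label{Imain}
c\int_{\Gamma_t}\frac\Theta w\le-I'(t)+C\int_{\Gamma_t}\frac\rho w+|R(t)|.
\end{equation}

We now estimate $R$. In $U:=\Omega_t\cap\{s\ge1/2\}$, let $\Lambda:=1+Q/|Z|$. By~\eqref{ZQ} we have $\Lambda^2\le5\rho/|Z|^2$, and from $\rho\ge2|Z|$ we get $w\ge\lambda$. Since $1\le q<2$, it follows that
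$$
\Theta\Lambda^2\le5s^{q-2}\frac{w^2}{\lambda^2}\le10\,\frac{w^p}{\lambda^p}\quad\mbox{in }U.
$$
Consequently,
\begin{equation}\label{quad}
\int_U\frac{\Theta}{wQ}\,\Lambda^2E^2\le10\,\lambda^{-p}\,\cD_t.
\end{equation}

The fields $X$ and $Y$ vanish where $s\le1$. Where $s\ge1$, we have
$$
|D_Z^i\partial_w^j\Psi|\le C\,\Theta\,|Z|^{-i}w^{-j}\qquad\mbox{for }i+j\le2.
$$
Together with~\eqref{aprop} and~\eqref{derbounds}, this gives $|X|+w|Y|\le C\Theta\Lambda$ and
\begin{align*}
|DX|+|X||DN|+w|DY|&\le C\Theta\left[\frac1Q+\frac1{|Z|}+\left(\frac1Q+\frac1{|Z|}+\frac Q{|Z|^2}\right)E\right]\\
&\le C\,\frac\Theta Q\,\big(\Lambda+\Lambda^2E\big).
\end{align*}
By~\eqref{Rbound}, Young's inequality, and~\eqref{quad}, for every $\eta\in(0,1)$ we obtain
\begin{equation}\label{Reta}
|R(t)|\le\eta\int_{\Omega_t\cap\{s\ge1\}}\frac\Theta{wQ}+\frac C\eta\,\lambda^{-p}\,\cD_t.
\end{equation}

To bring the first term back to $\Gamma_t$, take a smooth function $\chi=\chi(s)$ with values in $[0,1]$, equal to $0$ for $s\le1/2$ and to $1$ for $s\ge1$. In $U$ we have $Q\dive N\ge n-E$, and the gradients of $\log s$, $\log\Theta$, and $\log w$ are bounded by $C\Lambda E/Q$. Thus
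$$
\dive\left(\frac{\chi^2\Theta}w\,N\right)\ge\frac\Theta{wQ}\big(n\chi^2-C\chi\Lambda E\big)\ge\frac\Theta{wQ}\big(\chi^2-C\Lambda^2E^2\big)\quad\mbox{in }U,
$$
and the field vanishes in $\Omega_t\setminus U$. Integrating over $\Omega_t$ and using~\eqref{quad}, we get
$$
\int_{\Omega_t\cap\{s\ge1\}}\frac\Theta{wQ}\le\int_{\Gamma_t}\frac\Theta w+C\lambda^{-p}\,\cD_t.
$$
For $\eta$ small, this inequality, \eqref{Reta}, and~\eqref{Imain} yield
$$
c\int_{\Gamma_t}\frac\Theta w\le-I'(t)+C\int_{\Gamma_t}\frac\rho w+C\lambda^{-p}\,\cD_t.
$$

The integrand of $I$ vanishes where $|\nabla u|<2\lambda$, so Lemma~\ref{contlem} applies to it. We integrate in $t$ and use the coarea formula and Lemma~\ref{fluxlem}. Since $\lambda^q\Psi\le|Z|^qw^q$, the result is
\begin{equation}\label{Theta}
\int_\Omega\widetilde\Theta\le C\left(1+\lambda^{-p}\,\cD+\lambda^{-q}\int_{\partial\Omega}Q\,|Z|^q|\nabla u|^q\right).
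\end{equation}

\subsection*{Step 4: The region where $Q$ is large}

Let $K:=2\sqrt{6n}$. Where $Q\le K$, the function $\rho$ is bounded by~\eqref{ZQ}, and so
\begin{equation}\label{smallQ}
\left(\frac{|Z|w}\lambda\right)^{q}=\rho^{q-1}\Theta\le C\,\Theta.
\end{equation}
Where $Q\ge K$, we have $|Z|\le2Q$. Since $q<2\le p$, there we get
\begin{equation}\label{largeQ}
\left(\frac{|Z|w}\lambda\right)^{q}\le1+\frac{4Q^2w^2}{\lambda^2}\le1+4Q^2+\frac{4Q^2w^p}{\lambda^p}.
\end{equation}

To control the last term, take a smooth function $\zeta=\zeta(Q)$ with values in $[0,1]$, equal to $0$ for $Q\le K/2$ and to $1$ for $Q\ge K$. Recall that $\tau\le1/2$. Where $Q\ge K/2$ we thus have
$$
N\cdot\nabla\tau=-\frac{Q^2-2\tau}{Q}\le-\frac Q2\qquad\mbox{and}\qquad n(1+\tau)Q\le\frac{Q^3}4.
$$
By~\eqref{derbounds}, it follows that
$$
\dive\Big(\zeta^2(1+\tau)\,w^{p-1}Q^2N\Big)\le w^{p-1}\left(-\frac{\zeta^2Q^3}4+C\zeta\,QE\right)\le C\,\frac{w^{p-1}}Q\,E^2.
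$$
Integrating over $\Omega_t$ gives $\int_{\Gamma_t\cap\{Q\ge K\}}Q^2w^{p-1}\le C\cD_t$, and hence
$$
\int_{\{\widetilde Q\ge K\}}\widetilde Q^2|\nabla u|^p\le C\,\cD.
$$
Combining this with~\eqref{Theta}--\eqref{largeQ} and Lemma~\ref{fluxlem}, we arrive at
$$
\int_\Omega|\widetilde Z|^q|\nabla u|^q\le C\left(\lambda^q+\lambda^{q-p}\,\cD+\int_{\partial\Omega}Q\,|Z|^q|\nabla u|^q\right).
$$
Estimate~\eqref{lower} follows by taking $\lambda=\cD^{1/p}$, or by letting $\lambda\to0$ if $\cD=0$.

\subsection*{Step 5: Conclusion}

Let now $\Omega=B_1$ and let $u$ and $f$ be as in Theorem~\ref{pthm}. By H\"older's inequality, we may increase $q$ and assume that its conjugate exponent $q'$ is finite and at most $m$. Take $u_j$, $f_j$, $e_j$, and $e$ as in Lemma~\ref{approxlem}. We mark with the index $j$ the objects built from $u_j$, and set
$$
A_j:=\big\||\widetilde Z_j||\nabla u_j|\big\|_{L^q(B_1)},
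$$
which is finite by Lemma~\ref{fluxlem}.

The torsion function of $B_1$ is $(1-|x|^2)/2$, so $Z_j(\cdot,0)=0$. The boundary terms in~\eqref{upper} and~\eqref{lower} therefore vanish. On $\{u_j=t\}$ we have $\mu_j=f_j(|x|,t)+e_j$, and the contribution of $f_j$ to~\eqref{upper} is non-positive by Lemma~\ref{fluxlem}. Hence
$$
A_j^p\le C\int_{B_1}|e_j||\widetilde Z_j||\nabla u_j|.
$$
The integral over $\{\nabla u=0\}$ tends to zero, because $\nabla u_j\to0$ uniformly there, $e_j$ is bounded, and $\widetilde Z_j$ is bounded in $L^2$. On $\{\nabla u\ne0\}$ we have $e_j\to e$ in $L^{q'}$. Thus
$$
A_j^p\le C\big(\|e\|_{L^{q'}(B_1)}+o(1)\big)A_j+o(1),
$$
and so $\limsup_jA_j\le C\|e\|_{L^{q'}(B_1)}^{1/(p-1)}$. By~\eqref{AleZ} and the $C^1$ convergence of $u_j$, the same bound holds for $\|\cA u\|_{L^q(B_1)}$. Lemma~\ref{starlem} completes the proof.\qed

\section{Proof of Corollary~\ref{maincor}}\label{corsec}

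\noindent
Let $O$ be an orthogonal matrix, $v(x):=u(x)-u(Ox)$, and $\omega:=\|v\|_{L^\infty(B_1)}$. We must show that $\omega\le C\delta^\alpha$. Since $\delta\le L$, we may assume that $\omega>\delta$. From $|\Delta u|\le2L$ we get $\omega\le L$, and hence
$$
|\Delta v|\le L\omega^\beta+2\delta\le C_1\omega^\beta,
$$
with $C_1$ depending only on $L$.

Changing the sign of $v$ if necessary, let $v(x_0)=\omega$. The function $v_+$, extended by zero, satisfies $\Delta v_+\ge-C_1\omega^\beta$ in $\R^n$. By Theorem~\ref{mainthm}, $\|v\|_{L^q}\le2\|u-u^*\|_{L^q}\le C\delta$ for $q<\frac n{n-1}$. The mean value inequality in $B_r(x_0)$ then gives
$$
\omega\le Cr^{-\frac nq}\delta+C_1\omega^\beta r^2\quad\mbox{for all }r>0.
$$
Choosing $r^2=\omega^{1-\beta}/(2C_1)$, we obtain
$$
\omega^{1+\frac{n(1-\beta)}{2q}}\le C\delta.
$$
If $\beta=1$, this is the claim. If $\beta<1$, the claim follows by taking $q$ close enough to $\frac n{n-1}$.\qed

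\section{Proof of Theorem~\ref{domthm}}\label{domsec}

\noindent
Here constants depend on $n$, $q$, $d$, and $r_0$. Set $\delta:=\big(\cH^{n-1}(\partial\Omega)-\cH^{n-1}(\partial B_1)\big)^{1/2}$. By homogeneity we may assume that $\|f(u)\|_{L^\infty}=1$, so that $\|u\|_{H^1}\le C$. If $\delta$ is not small, any translation with $0\in\Omega$ gives the result. We thus suppose that $\delta$ is small.

\subsection*{Step 1: The torsion function of $\Omega$}

The strong quantitative isoperimetric inequality of Fusco \& Julin~\cite{FJ14} states that, after a translation,
$$
|\Omega\triangle B_1|^2+\int_{\partial\Omega}|\nu-\hat x|^2\le C(n)\,\delta^2,\qquad\mbox{where }\hat x:=\frac x{|x|}.
$$
In particular $\Omega$ meets $B_1$, and so $\Omega\subset B_{d+1}$. Write $r=|x|$. The function $\dive((r-1)^2\hat x)$ has zero integral over $B_1$, and its modulus is at most $C|1-1/r|$ in $B_{d+1}$. Using $|\Omega|=|B_1|$ and $\dive\hat x=(n-1)/r$, we find
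$$
\int_{\partial\Omega}(r-1)^2\,\hat x\cdot\nu\le C\int_{\Omega\triangle B_1}\Big|1-\frac1r\Big|=C\left(\int_{B_1}\frac1r-\int_\Omega\frac1r\right)\le C\int_{\partial\Omega}(1-\hat x\cdot\nu).
$$
Since $2(1-\hat x\cdot\nu)=|\nu-\hat x|^2$, it follows that $\int_{\partial\Omega}(r-1)^2\le C\delta^2$. Hence $y:=x-\nu$ satisfies $\int_{\partial\Omega}|y|^2\le C\delta^2$.

Let $\tau_0$ solve $-\Delta\tau_0=n$ in $\Omega$ with $\tau_0=0$ on $\partial\Omega$, and put $Z_0:=x+\nabla\tau_0$ and $S_0:=DZ_0$. Radial barriers around the exterior spheres give $|\nabla\tau_0|+|Z_0|\le C$ on $\partial\Omega$. The tangential parts of $Z_0$ and $y$ agree there. We integrate Rellich's identity
$$
\dive\big(|Z_0|^2x-2(x\cdot Z_0)Z_0\big)=(n-2)|Z_0|^2
$$
and write $x=\nu+y$ on the boundary. This gives
$$
0\le\int_{\partial\Omega}\Big(|Z_0|^2-2(Z_0\cdot\nu)^2+3|y||Z_0|^2\Big)\le\int_{\partial\Omega}\Big(2|y|^2-|Z_0|^2+C|y||Z_0|\Big).
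$$
By Young's inequality, and then by Green's identity and $\Delta|Z_0|^2=2|S_0|^2$, we conclude that
\begin{equation}\label{Z0}
\int_{\partial\Omega}|Z_0|^2\le C\delta^2,\qquad2\int_\Omega\tau_0|S_0|^2\le\int_{\partial\Omega}|\nabla\tau_0||Z_0|^2\le C\delta^2.
\end{equation}

\subsection*{Step 2: The estimate for $u$}

We dilate by the factor $1/(d+1)$, so that $\Omega\subset B_1$, and normalize again to have $\|\Delta u\|_{L^\infty}=1$. This only changes the constants in Step~1. Let $u_j$ be given by Lemma~\ref{approxlem} with $p=2$. Here $e=0$, so $\|e_j\nabla u_j\|_{L^2}\to0$. We apply the notation of Section~\ref{mainsec} to $u_j$.

Since $\mu_j\le2\le n$, comparison gives $u_j-t\le\tau(\cdot,t)$. Thus $u_j\le\tau_0$, and $h\ge1$ on $\Gamma_t$. By the maximum principle, $w/Q=1/h\le1$ in $\overline{\Omega_t}$.

As $S_0$ is trace free, the tensor $T=\nabla u_j\otimes\nabla u_j-\frac12|\nabla u_j|^2I_n$ satisfies
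$$
J(0)=-\int_\Omega\dive(TZ_0)=\int_\Omega\mu_j\,Z_0\cdot\nabla u_j-\int_\Omega S_0\nabla u_j\cdot\nabla u_j.
$$
Neither $Z$ nor $Z_0$ has flux through $\Gamma_t$, so~\eqref{upper} becomes
$$
\frac\cD n\le\int_0^M\!\!\int_{\Gamma_t}e_j\,(Z-Z_0)\cdot\nu\,dt-\int_\Omega S_0\nabla u_j\cdot\nabla u_j.
$$
The first term is at most $\|e_j\nabla u_j\|_{L^2}\|\widetilde Z-Z_0\|_{L^2}$, which tends to zero by Lemma~\ref{fluxlem}. For the second, we write
$$
\int_\Omega S_0\nabla u_j\cdot\nabla u_j=\int_0^M\!\!\int_{\Gamma_t}w\,S_0N\cdot\nu\,dt=\int_0^M\!\!\int_{\Omega_t}S_0:D(wN)\,dt.
$$
By~\eqref{derbounds} and $S_0:I_n=0$, the last integrand is at most $3|S_0|\,wE/Q$ in modulus. The Cauchy-Schwarz inequality, the bounds $w/Q\le1$ and $u_j\le\tau_0$, and~\eqref{Z0} give
$$
\frac\cD n\le3\,\cD^{\frac12}\left(\int_\Omega u_j|S_0|^2\right)^{\frac12}+o(1)\le C\delta\,\cD^{\frac12}+o(1).
$$
Hence $\cD\le C\delta^2+o(1)$.

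On $\partial\Omega$ we have $|\nabla u_j|\le Q\le C$. By~\eqref{Z0} and H\"older's inequality, the boundary term in~\eqref{lower} is then at most $C\delta^q$. We conclude by~\eqref{lower}, \eqref{AleZ}, and Lemma~\ref{starlem}, letting $j\to\infty$.\qed

\section{Examples}\label{exsec}

\noindent
We close by showing that the hypotheses cannot be relaxed. Let $\Phi(r):=\int_r^1s^{1-n}\,ds$, so that $\Phi(|x|)$ is harmonic away from the origin.

\begin{example}[The exponents $q$ and $\alpha$]\label{ex1}
Let $\varphi$ be a smooth radial superharmonic function on $\R^n$, equal to $\Phi(|x|)$ outside $B_1$, whose Laplacian is a negative constant near the origin. Then $-\Delta\varphi=F(\varphi)$ for a bounded Lipschitz function $F$ that vanishes on $(-\infty,0]$. The rescaled function $\varphi_\ell(x):=\Phi(\ell)+\ell^{2-n}\varphi(x/\ell)$ equals $\Phi(|x|)$ for $|x|\ge\ell$.

Let $\chi\in C^\infty_c(B_{3/4})$ equal $1$ in $B_{1/2}$. Let $W$ be smooth, radial, superharmonic, constant in $B_{1/4}$, and zero on $\partial B_1$, with $-\Delta W=1$ outside $B_{1/2}$. For $|y|\le\frac1{16}$ and small $\ell$, set
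$$
u(x):=\chi(x)\,\varphi_\ell(x-y)+(1-\chi(x))\,\Phi(|x|)+K|y|\,W(x).
$$
If $K$ is a large constant, then outside $B_{1/4}$ we have $0\le-\Delta u\le C|y|$ and $u\le C$. Put $t_0:=\Phi(\ell)+K|y|W(0)$ and $f(t):=\ell^{-n}F(\ell^{n-2}(t-t_0))$. Then $-\Delta u=f(u)$ in $B_{1/4}$, while $f(u)=0$ elsewhere. Thus $u$ is superharmonic and
$$
\|\Delta u+f(u)\|_{L^\infty(B_1)}\le C|y|.
$$

First fix $y\ne0$ and let $\ell\to0$. For $\ell<|x-y|<\frac18$ we have $\cA u\ge|y\wedge(x-y)|\,|x-y|^{-n}$, so the $L^{n/(n-1)}$ norm of $\cA u$ diverges. Hence~\eqref{mainineq} fails for $q=\frac n{n-1}$, even with $m=\infty$. Also $u(y)-u(-y)\to+\infty$, so no pointwise estimate can be independent of $f$.

Next let $\beta<1$, $|y|=\ell$, and $\omega:=\ell^{2/(1-\beta)}$, and consider $v:=\omega\ell^{n-2}u$. The corresponding nonlinearity is a translate of $t\mapsto\omega^\beta F(t/\omega)$, which satisfies the hypotheses of Corollary~\ref{maincor} with $L$ independent of $\ell$. The error is at most $C\omega\ell^{n-1}=C\omega^{1/\alpha_\beta}$, whereas $v(y)-v(-y)=(\varphi(0)-\Phi(2))\,\omega$. Letting $\ell\to0$ rules out every $\alpha>\alpha_\beta$. For $\beta=1$, exponents larger than $1$ are ruled out by small multiples of a fixed non-radial superharmonic function, with $f=0$.
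\end{example}

\begin{example}[The exponent $m$]
Let $v=\Phi(|x-y|)+k(x)$, with $k$ harmonic, be the Green function of $B_1$ with pole $y\ne0$. Near $y$, define $\varrho$ by $v=\Phi(\varrho)+k(y)$. Then $\varrho=|x-y|\,(1+O(|x-y|^{n-1}))$ and $|\nabla v|^2=\varrho^{2-2n}(1+O(\varrho^{n-1}))$.

For small $\ell$, let $u:=\psi(v)$, where $\psi(0)=0$ and $\psi'(v)$ equals $0$ for $\varrho\le\ell^2$, equals $\log(\varrho/\ell^2)/|\log\ell|$ for $\ell^2<\varrho<\ell$, and equals $1$ elsewhere. Then $u\in C^{1,1}(\overline{B_1})$ is superharmonic, and
$$
-\Delta u=-\psi''(v)|\nabla v|^2=\frac{\varrho^{-n}+O(\varrho^{-1})}{|\log\ell|}\quad\mbox{in }\{\ell^2<\varrho<\ell\},
$$
while $\Delta u=0$ elsewhere. The leading term, extended by zero, is a bounded Borel function $f$ of $u$. Therefore $\|\Delta u+f(u)\|_{L^n}\le C|\log\ell|^{\frac1n-1}\to0$. But $u$ agrees with the non-radial function $v$ outside a shrinking neighborhood of $y$. Hence~\eqref{mainineq} fails for $m=n$, even with $q=1$.
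\end{example}

\begin{example}[The sign of $\Delta u$]
This type of example goes back to~\cite{GNN79}. For $|y|=\frac14$, the function
$$
u(x):=1-(2|x|-1)_+^3+\big(1-64|x-y|^2\big)_+^3
$$
is of class $C^2$, positive in $B_1$, and zero on $\partial B_1$. Its Laplacian is constant on each level set, so $-\Delta u=f(u)$ for a continuous $f$, which changes sign. The right-hand side of~\eqref{mainineq} vanishes, but $u$ is not radial.
\end{example}

\end{document}
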